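# Approximating rough stochastic PDEs with Itô's formula: a short proof and the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer, Maas and Weber proved that a large class of spatial approximations to Burgers-type systems with multiplicative space-time white noise converge, at rate almost 1/6, to a corrected equation. We give a short proof. Itô's formula along the heat flow yields a Volterra equation for the singular product, and Gronwall's lemma then bounds the error. The approximations are never lifted to rough paths. The proof uses slightly weaker hypotheses and gives every rate below 1/2, which is optimal.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\nu>0$, and let $W$ be a cylindrical Wiener process on $L^2(\mathbb T;\mathbb R^n)$. Let $F:\mathbb R^n\to\mathbb R^n$ and $G,\theta:\mathbb R^n\to\mathbb R^{n\times n}$ satisfy $F\in C^1$, $G\in C^3$, $\theta\in C^2$, with no growth conditions. For $\varepsilon\in(0,1]$ consider the Itô equation
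$$
du_\varepsilon=\big(\nu\Delta_\varepsilon u_\varepsilon+F(u_\varepsilon)+G(u_\varepsilon)D_\varepsilon u_\varepsilon\big)dt+\theta(u_\varepsilon)H_\varepsilon\,dW,\qquad u_\varepsilon(0)=u^{\rm in}_\varepsilon. \tag{1}
$$
Here $\Delta_\varepsilon$ and $H_\varepsilon$ are the Fourier multipliers with symbols $-k^2f(\varepsilon k)$ and $h(\varepsilon k)$, and $D_\varepsilon v(x)=\varepsilon^{-1}\int v(x+\varepsilon y)\,\mu(dy)$. We assume:

* **(A1)** $f:\mathbb R\to[c_f,\infty]$ is even, with $c_f>0$ and $f(0)=1$, and is $C^1$ on some interval $[-\delta_f,\delta_f]$. The total variation of $x\mapsto e^{-rx^2f(x)}$ is bounded uniformly in $r>0$.
* **(A2)** $\mu$ is a finite signed measure with $\mu(\mathbb R)=0$, $\int y\,\mu(dy)=1$ and $\int y^2|\mu|(dy)<\infty$.
* **(A3)** $h$ is even, bounded and differentiable at $0$, with $h(0)=1$, and $h^2/f$ has bounded variation.

For a matrix $Q$, let $G'(v):Q$ be the vector with components $\sum_{j,l}\partial_jG_{il}(v)Q_{jl}$. Put
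$$
\Gamma(v)=G'(v):\theta(v)\theta(v)^{\top},\qquad \Lambda=\frac1{2\pi\nu}\int_0^\infty\!\!\int_{\mathbb R}\frac{(1-\cos xy)\,h(x)^2}{x^2f(x)}\,\mu(dy)\,dx .
$$
The limit equation is
$$
du_0=\big(\nu\partial_x^2u_0+F(u_0)-\Lambda\Gamma(u_0)+G(u_0)\partial_xu_0\big)dt+\theta(u_0)\,dW,\qquad u_0(0)=u_0^{\rm in}. \tag{2}
$$
It is understood in the rough path sense of Hairer and Weber [HW], recalled in Section 2. For $\varepsilon\ge0$, let $\tau^*_\varepsilon$ be the time at which the supremum norm of $u_\varepsilon$ explodes.

**Theorem 1.** *Assume (A1)–(A3). Let $\frac13<\alpha_\star<\frac12$, $0<\gamma<\alpha_\star$ and $0<\eta\le\alpha_\star$. Suppose that $u_0^{\rm in}\in C^{\alpha_\star}$ and $\|u^{\rm in}_\varepsilon-u_0^{\rm in}\|_{C^\eta}\le C\varepsilon^\gamma$. Then there are stopping times $\tau_\varepsilon<\tau_0^*\wedge\tau_\varepsilon^*$, with $\tau_\varepsilon\to\tau_0^*$ in probability, such that for every $\tilde\gamma<\gamma$*
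$$
\lim_{\varepsilon\to0}\mathbb P\Big(\sup_{0\le t\le\tau_\varepsilon}\|u_\varepsilon(t)-u_0(t)\|_\infty>\varepsilon^{\tilde\gamma}\Big)=0 .
$$

### Previous results

The solution theory is due to Hairer [H] for additive noise and to Hairer and Weber [HW] in general. Hairer and Maas [HM] established the correction term for additive noise and gradient $G$.

The main theorem of Hairer, Maas and Weber [HMW] is the case of Theorem 1 with $\eta=\frac13$, $\alpha_\star$ near $\frac12$ and $\gamma$ near $\frac16$. They assume in addition that $u_\varepsilon^{\rm in}$ is bounded in $C^{\alpha_\star}$, that $|\mu|$ has a moment of order $\frac52$, and that $h$ is twice differentiable at $0$.

Hairer and Matetski [HMa1] reached every rate below $\frac12$ for additive noise, $G\in C^\infty$ and $\mu$ with all moments. They use iterated integrals of arbitrarily high order, and for $G\in C^3$ their method gives $\frac16$.

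Paracontrolled calculus gives another solution theory for additive noise [GIP]. Gubinelli and Perkowski [GP] used it to simplify arguments of [HMW] for discretisations of the KPZ equation. General discretisation frameworks based on regularity structures appear in [HMa2, EH]. I know of no proof of the full theorem of [HMW] other than the original one.

### What is new

The proof in [HMW] lifts the approximate linear solutions to rough paths and proves that the lifts converge. It shows by a bootstrap that the approximate stochastic convolutions are controlled, uniformly in $\varepsilon$. It then analyses the fluctuations of the approximate areas and compares approximate with exact rough integrals. The proof below needs none of these steps.

It also improves the rate from $\frac16$ to $\frac12$ for multiplicative noise and $G\in C^3$. No better rate holds in general. Indeed, take $F=G=0$, $\theta=\mathrm{Id}$, $f=1$, $h=\mathbf 1_{[-1,1]}$ and equal initial data. The error at a fixed point and positive time is then Gaussian, with variance of order $\sum_{|k|>1/\varepsilon}k^{-2}\asymp\varepsilon$.

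The idea is that $G(u(t))\partial_xu(t)$ is the terminal value of the process
$$
s\mapsto G(U)\partial_xU,\qquad U=e^{(t-s)\partial_x^2}u(s),
$$
to which the classical Itô formula applies. Write $\rho=\sqrt{t-s}$. If $u\in C^\kappa$, then $\partial_xU=O(\rho^{\kappa-1})$. After one integration by parts, the $ds$-terms in Itô's formula are $O(\rho^{\kappa-2})$ and the $dW$-term is $O(\rho^{\kappa-1})$. These integrals converge for every $\kappa>0$, so the error can be measured in a Hölder norm of exponent close to zero. The one exception is an explicit part of the second-order term. It vanishes for the limit equation, and for the approximation it produces $-\Lambda\Gamma$.

Itô's formula in this form is the "mild Itô formula" of Da Prato, Jentzen and Röckner [DJR], who credit the transformation to Conus and Dalang. The new step is to use it as an equation for the singular product. Itô calculus also gives an elementary treatment of a different singular limit in [DG]. The summation by parts in Lemma 2(b) and the Riemann sum for $\Lambda$ follow ideas in [HMW] and [HM], and are proved here.

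Apart from textbook analysis, we use only the existence of $u_0$ in its defining solution class, which the statement of the theorem presupposes.

## 2. Conventions and the two solutions

A linear time change reduces to $\nu=1$. Fix $\alpha$ and $\kappa>0$ with
$$
\tfrac13<\alpha<\alpha_\star,\qquad \gamma+3\kappa<\alpha,\qquad \alpha+2\kappa<\tfrac12,\qquad 3\kappa\le\eta. \tag{3}
$$
We write $\partial=\partial_x$, $\mathcal H^\sigma$ for the $L^2$-Sobolev spaces on $\mathbb T$, and $\|\cdot\|_{2\to q}$ for the operator norm from $L^2$ to $L^q$. For $0\le\sigma<\beta<1$ we use the embeddings
$$
C^\beta\subset\mathcal H^\sigma,\qquad \mathcal H^{1/2+\beta}\subset C^\beta,\qquad L^1\subset\mathcal H^{-1},
$$
and the fact that multiplication by a $C^\beta$ function is bounded on $\mathcal H^{\pm\sigma}$. The projection onto frequencies $|k|\le J$ is $\Pi_J$.

Set $\Delta_0=\partial^2$, $D_0=\partial$ and $H_0=I$. For $\varepsilon\ge0$ put $S_\varepsilon(r)=e^{r\Delta_\varepsilon}$ and $\mathcal N_\varepsilon(v)=G(v)D_\varepsilon v$. Both equations are meant in mild form:
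$$
u_\varepsilon(t)=S_\varepsilon(t)u_\varepsilon^{\rm in}+\int_0^tS_\varepsilon(t-s)b_\varepsilon(s)\,ds+\int_0^tS_\varepsilon(t-s)\theta(u_\varepsilon(s))H_\varepsilon\,dW(s). \tag{4}
$$

**The approximation.** For $\varepsilon>0$, the drift is $b_\varepsilon=F(u_\varepsilon)+N_\varepsilon$ with $N_\varepsilon=\mathcal N_\varepsilon(u_\varepsilon)$. It is a locally Lipschitz function of $u_\varepsilon\in C^0$, so the usual Picard iteration gives $u_\varepsilon$ on $[0,\tau_\varepsilon^*)$. The two integrals in (4) are continuous in $C^{2\kappa}$ and vanish at $t=0$. The first term is continuous for $t>0$, but may jump at $t=0$ because $f$ can be infinite.

**The limit.** We recall the definition; see [HW, Section 3] and [HMW, Section 2.1]. Let $X=\sum_{k\ne0}X_ke^{ikx}$ be the stationary zero-mean solution of the linear heat equation driven by $W$. At a fixed time, the components of the $X_k$, $k\ge1$, are independent centred complex Gaussians of variance $1/(4\pi k^2)$, and $X_{-k}=\overline{X_k}$. The canonical lift $\mathbb X(x,y)$ is the $L^2(\Omega)$-limit of
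$$
\mathbb X^J(x,y)=\int_x^y\big(X^J(z)-X^J(x)\big)\otimes dX^J(z),\qquad X^J=\Pi_JX .
$$
Locally uniformly in time, $X$ is $\alpha$-Hölder in space and $\mathbb X(x,y)=O(|x-y|^{2\alpha})$.

The solution $u_0$ is adapted. Almost surely, for each $T<\tau_0^*$, it lies in the parabolic Hölder space $C^{\alpha/2,\alpha}([0,T]\times\mathbb T)$ and is controlled by $X$. The latter means that, for $u=u_0(t)$, $X=X(t)$, $0<t\le T$ and $|x-y|\le1$,
$$
u(y)-u(x)=\theta(u(x))\big(X(y)-X(x)\big)+O\big(t^{-\alpha/2}|x-y|^{2\alpha}\big). \tag{5}
$$
Gubinelli's rough integral $Z=\int G(u)\,du$ [G] is the function on $\mathbb R$, unique up to a constant, with
$$
Z(y)-Z(x)=G(u(x))\big(u(y)-u(x)\big)+A(x)\mathbb X(x,y)+O\big(t^{-\alpha/2}|x-y|^{3\alpha}\big), \tag{6}
$$
where $AQ=G'(u):\theta(u)Q\,\theta(u)^\top$. The constants in (5) and (6) are random. Equation (2) means (4) with
$$
b_0=F(u_0)-\Lambda\Gamma(u_0)+N_0,\qquad N_0(t)=\partial Z .
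$$
The function $Z$ is linear plus periodic, and by (6) its local $\alpha$-Hölder seminorm is $O(t^{-\alpha/2})$. Hence
$$
\sup_{0<t\le T}t^{\alpha/2}\|b_0(t)\|_{\mathcal H^{\gamma-1}}<\infty\qquad\text{for all }T<\tau_0^*. \tag{7}
$$
We use (5) and (6) only once more, in Lemma 5.

**Constants.** Fix an integer $K>\|u_0^{\rm in}\|_{C^\alpha}$. Constants in $\lesssim$ are deterministic. They may depend on $K$, the data and the exponents, but not on $\varepsilon$ or on time variables. Unless stated otherwise,
$$
0<r\le K+1,\qquad \rho=\sqrt r .
$$

## 3. Fourier multipliers

Write $\mathsf g(k)=e^{-crk^2}$, where $c>0$ may decrease from one occurrence to the next. Thus $\mathsf g$ absorbs powers of $1+\rho|k|$ and unit shifts of $k$. By Parseval and Cauchy–Schwarz, a Fourier multiplier $T$ satisfies, for $a\ge0$,
$$
|\hat T(k)|\lesssim(1+|k|)^a\,\mathsf g(k)\quad\Longrightarrow\quad\|T\|_{2\to2}\lesssim\rho^{-a},\quad\|T\|_{2\to\infty}\lesssim\rho^{-a-1/2}. \tag{8}
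$$
Call a pair of multipliers $(T_\varepsilon,T_0)$ *heat-like* if
$$
|\hat T_\varepsilon|+|\hat T_0|\lesssim\mathsf g,\qquad|\hat T_\varepsilon-\hat T_0|\lesssim|\varepsilon k|^\gamma\,\mathsf g .
$$
We refer to a pair by its first member. The second is obtained by setting $\varepsilon=0$.

By (A2), the symbol $d_\varepsilon(k)=\varepsilon^{-1}\int e^{i\varepsilon ky}\mu(dy)$ of $D_\varepsilon$ satisfies
$$
d_\varepsilon(0)=0,\qquad|d_\varepsilon'(k)|\lesssim1,\qquad|d_\varepsilon'(k)-i|\lesssim|\varepsilon k|. \tag{9}
$$
So $D_\varepsilon=\partial M_\varepsilon$ for a multiplier $M_\varepsilon$ with $|\hat M_\varepsilon(k)-1|\lesssim1\wedge|\varepsilon k|$.

**Lemma 2.**

(a) *$S_\varepsilon(r)$, $M_\varepsilon S_\varepsilon(r)$ and $\rho D_\varepsilon S_\varepsilon(r)$ are heat-like, even with $1\wedge|\varepsilon k|$ in place of $|\varepsilon k|^\gamma$.*

(b) *If $T_\varepsilon$ is $S_\varepsilon(r)$ or $\rho D_\varepsilon S_\varepsilon(r)$, its convolution kernel satisfies, for $|z|\le\pi$,*
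$$
|T_\varepsilon(z)|+|T_0(z)|\lesssim\frac1{\rho+|z|},\qquad|T_\varepsilon(z)-T_0(z)|\lesssim\frac{(\varepsilon/\rho)^\gamma}{\rho+|z|}.
$$

(c) *For $\beta\in\{0,2\kappa\}$,*
$$
\|S_\varepsilon(r)v-S_0(r)u\|_{C^\beta}\lesssim\|v-u\|_{C^{\beta+\kappa}}+\varepsilon^\gamma\|u\|_{C^\alpha}.
$$

*Proof.* (a) Let $m_\varepsilon(k)=e^{-rk^2f(\varepsilon k)}$, so that $m_\varepsilon\le\mathsf g$. For real $k$ with $|\varepsilon k|\le\delta_f$ we have $|f(\varepsilon k)-1|\lesssim|\varepsilon k|$ and
$$
m_\varepsilon'-m_0'=-2rk(m_\varepsilon-m_0)-r\big(2k(f(\varepsilon k)-1)+\varepsilon k^2f'(\varepsilon k)\big)m_\varepsilon .
$$
Therefore
$$
|m_\varepsilon-m_0|\lesssim|\varepsilon k|\,\mathsf g,\qquad|m'_\varepsilon-m'_0|\lesssim\varepsilon\,\mathsf g\qquad\text{for }|\varepsilon k|\le\delta_f. \tag{10}
$$
The first bound is trivial for $|\varepsilon k|>\delta_f$. Together with (9), it gives (a).

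(b) Let $\nabla a(k)=a(k+1)-a(k)$, and put $v=|\nabla\sqrt{m_\varepsilon}|+|\nabla\sqrt{m_0}|+\rho\,\mathsf g$. By (A1), $\sum_kv(k)\lesssim1$. We claim that
$$
|\nabla m_\varepsilon|+|\nabla m_0|\lesssim v\,\mathsf g,\qquad|\nabla(m_\varepsilon-m_0)|\lesssim(\varepsilon/\rho)\,v\,\mathsf g .
$$
The first bound follows by factoring a difference of squares. The second follows from (10) if $\varepsilon(|k|+1)\le\delta_f$. Otherwise it follows from the first, because $1\lesssim(\varepsilon/\rho)\cdot\rho(|k|+1)$.

By (9), up to powers of $1+\rho|k|$, the four quantities
$$
\rho d_\varepsilon,\qquad \rho\nabla d_\varepsilon,\qquad \rho(d_\varepsilon-d_0),\qquad \rho\nabla(d_\varepsilon-d_0)
$$
are bounded by $1$, $\rho$, $\varepsilon/\rho$ and $\varepsilon$ respectively. So for both choices of $T_\varepsilon$, the product rule shows that $\sum_k(\rho|\hat T|+|\nabla\hat T|)$ is $\lesssim1$ for $T=T_\varepsilon$ and $T=T_0$, and is $\lesssim1\wedge(\varepsilon/\rho)$ for $T=T_\varepsilon-T_0$.

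This sum bounds $(\rho+|z|)|T(z)|$ up to a constant, because $(e^{-iz}-1)T(z)$ is the kernel with symbol $\nabla\hat T$.

(c) If $T$ has an even symbol $a$ of bounded variation, comparing Fourier coefficients gives
$$
T\varphi=a(0)\varphi+\sum_{J\ge0}\nabla a(J)\,(\varphi-\Pi_J\varphi).
$$
Lebesgue's classical estimate [Z, Chapter II] states that $\|\varphi-\Pi_J\varphi\|_\infty\lesssim(1+J)^{-\sigma}\log(2+J)\|\varphi\|_{C^\sigma}$ for $0<\sigma<1$. Applying it to $\varphi$ and to its increments $\varphi(\cdot+y)-\varphi$, we get
$$
\|\varphi-\Pi_J\varphi\|_{C^\beta}\lesssim\|\varphi\|_{C^{\beta+\kappa}},\qquad\|\varphi-\Pi_J\varphi\|_{C^\beta}\lesssim(1+J)^{-\gamma}\|\varphi\|_{C^\alpha}.
$$
The first bound, with $a=m_\varepsilon$, controls $S_\varepsilon(r)(v-u)$. The second, with $a=m_\varepsilon-m_0$, controls $(S_\varepsilon(r)-S_0(r))u$, since by (10) and (A1)
$$
\sum_{J\ge0}|\nabla a(J)|(1+J)^{-\gamma}\lesssim\sum_{1+J\le\delta_f/\varepsilon}\varepsilon(1+J)^{-\gamma}+\varepsilon^\gamma\lesssim\varepsilon^\gamma.\qquad\square
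$$

## 4. Localisation and power counting

Let $\sigma_K$ be the minimum of $K$ and
$$
\inf\big\{t>0:\ \|u_0\|_{C^{\alpha/2,\alpha}([0,t]\times\mathbb T)}+t^{\alpha/2}\|b_0(t)\|_{\mathcal H^{\gamma-1}}>K\big\}.
$$
Then $\sigma_K<\tau_0^*$, and $\sigma_K\uparrow\tau_0^*$ by (7). Put
$$
w=u_\varepsilon-u_0,\qquad\tau=\sigma_K\wedge\inf\{t:\|w(t)\|_{C^{2\kappa}}\ge1\}.
$$
By Lemma 2(c), both $\|w(0)\|_{C^{2\kappa}}$ and $\limsup_{t\downarrow0}\|w(t)\|_{C^{2\kappa}}$ are $\lesssim\varepsilon^\gamma$. Take $\varepsilon$ small enough that they are less than $1$. Then $\|w\|_{C^{2\kappa}}\le1$ on $[0,\tau]$, with equality at $\tau$ if $\tau<\sigma_K$.

In particular $\tau<\tau_\varepsilon^*$, and both solutions are bounded by $K+1$ up to time $\tau$. We may therefore assume that $F$, $G$ and $\theta$ have compact support.

We track the error in the solution and the error in the drift:
$$
\begin{aligned}
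E(s)&=\varepsilon^\gamma+\sup_{s'\le s\wedge\tau}\|w(s')\|_{C^{2\kappa}},\\
B(s)&=\mathbf 1_{s<\tau}\,\inf\big\{s^{1/2}\|y\|_2+s^{\alpha/2}\|z\|_{\mathcal H^{-1}}:\ y+z=b_\varepsilon(s)-b_0(s)\big\}.
\end{aligned}
$$
The splitting in $B$ lets the more regular part of the drift be more singular at time zero. A priori, $E\le2$ and $B\lesssim\varepsilon^{-1}$.

Fix $0\le s<\tau$, and abbreviate
$$
E=E(s),\quad B=B(s),\quad S_\varepsilon=S_\varepsilon(r),\quad U_\varepsilon=S_\varepsilon(r)u_\varepsilon(s),\quad\theta_\varepsilon=\theta(u_\varepsilon(s)).
$$
Since $\theta\in C^2$, we have $\|\theta_0\|_{C^\alpha}\lesssim1$ and $\|\theta_\varepsilon-\theta_0\|_{C^\kappa}\lesssim E$.

Say that a pair $(P_\varepsilon,P_0)$ in a normed space has

* *order $a$* if $\|P_\varepsilon\|+\|P_0\|\lesssim\rho^a$ and $\|P_\varepsilon-P_0\|\lesssim E\rho^{a-\gamma}$;
* *order $a^+$* if $\|P_0\|\lesssim\rho^{a+\alpha}$ and $\|P_\varepsilon-P_0\|\lesssim E\rho^{a+\kappa}$.

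The identity $P_\varepsilon Q_\varepsilon-P_0Q_0=(P_\varepsilon-P_0)Q_\varepsilon+P_0(Q_\varepsilon-Q_0)$ and the inequalities $\gamma+\kappa<\alpha<\frac12$ give the following.

**Rules.** *Under a bounded bilinear map, orders $a$ and $a'$ give order $a+a'$, and orders $a^+$ and $a'$ give order $(a+a')^+$. Order $a+\frac12$ implies order $a^+$.*

**Lemma 3.** *Let $\Phi$ be bounded and Lipschitz, and let $T_\varepsilon$ be heat-like.*

(a) *$\|U_\varepsilon-U_0\|_\infty\lesssim E$, so $\Phi(U_\varepsilon)$ has order $0$ in $L^\infty$. Both $\Phi(U_\varepsilon)\partial U_\varepsilon$ and $\Phi(U_\varepsilon)D_\varepsilon U_\varepsilon$ have order $(-1)^+$ in $L^2$.*

(b) *$T_\varepsilon\theta_\varepsilon H_\varepsilon$ and $\theta_\varepsilon T_\varepsilon H_\varepsilon$ have order $0$ in $\|\cdot\|_{2\to2}$ and order $-\frac12$ in $\|\cdot\|_{2\to\infty}$.*

(c) *If $T_\varepsilon$ is $S_\varepsilon$ or $\rho D_\varepsilon S_\varepsilon$, then $[T_\varepsilon,\theta_\varepsilon]H_\varepsilon$ has order $(-\frac12)^+$ in $\|\cdot\|_{2\to\infty}$. Here $[T,\theta]=T\theta-\theta T$.*

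(d) *Let $s>0$, $0\le\sigma\le1$ and $\chi=s^{-1/2}+\rho^{-1}s^{-\alpha/2}$. Then*
$$
\|T_0b_0(s)\|_2\lesssim\chi,\qquad\|T_\varepsilon b_\varepsilon(s)-T_0b_0(s)\|_{\mathcal H^\sigma}\lesssim\rho^{-\sigma}\chi\,(E+B).
$$

*Proof.* (a) The first claim is Lemma 2(c) with $\beta=0$. The usual heat kernel bound gives $\|\partial U_0\|_\infty\lesssim\rho^{\alpha-1}$. For $T_\varepsilon=S_\varepsilon$ or $M_\varepsilon S_\varepsilon$, (8) gives
$$
\|\partial T_\varepsilon u_\varepsilon(s)-\partial T_0u_0(s)\|_2\lesssim\rho^{\kappa-1}\big(\|w(s)\|_{\mathcal H^\kappa}+\varepsilon^\gamma\|u_0(s)\|_{\mathcal H^{\gamma+\kappa}}\big)\lesssim E\rho^{\kappa-1}.
$$
So $\partial U_\varepsilon$ and $D_\varepsilon U_\varepsilon$ have order $(-1)^+$. Now apply the rules.

(b) Write
$$
T_\varepsilon\theta_\varepsilon H_\varepsilon-T_0\theta_0=T_\varepsilon(\theta_\varepsilon-\theta_0)H_\varepsilon+(T_\varepsilon-T_0)\theta_0H_\varepsilon+T_0\theta_0(H_\varepsilon-I).
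$$
By (A3), $|h(x)-1|\lesssim1\wedge|x|$. Hence $H_\varepsilon$ is uniformly bounded on $L^2$, and $\theta_0(H_\varepsilon-I):L^2\to\mathcal H^{-\gamma}$ has norm $\lesssim\varepsilon^\gamma$. Applying (8) to each term proves the claim for $T_\varepsilon\theta_\varepsilon H_\varepsilon$. The same argument applies to $T_\varepsilon H_\varepsilon$, and $\theta_\varepsilon$ has order $0$ in $L^\infty$.

(c) We work with one matrix entry at a time. The operator $[T,a]$ has kernel $T(x-z)(a(z)-a(x))$. Moreover,
$$
\big\||z|^\beta(\rho+|z|)^{-1}\big\|_{L^2(dz)}\lesssim\rho^{\beta-1/2}\qquad\text{for }0\le\beta<\tfrac12 .
$$
So Lemma 2(b) gives $\|[T_0,\theta_0]\|_{2\to\infty}\lesssim\rho^{\alpha-1/2}$. The difference $[T_\varepsilon,\theta_\varepsilon]H_\varepsilon-[T_0,\theta_0]$ equals
$$
[T_\varepsilon,\theta_\varepsilon-\theta_0]H_\varepsilon+[T_\varepsilon-T_0,\theta_0]H_\varepsilon+[T_0,\theta_0](H_\varepsilon-I).
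$$
In the same way, the first term is $\lesssim E\rho^{\kappa-1/2}$ and the second is $\lesssim(\varepsilon/\rho)^\gamma\rho^{\alpha-1/2}\lesssim E\rho^{\kappa-1/2}$. We show that the third obeys the same bound as the second. This is clear if $\rho\le\varepsilon$, so let $\varepsilon<\rho$.

The norm of the third term is $\sup_x\|(H_\varepsilon-I)\psi_x\|_2$, where $\psi_x(z)=T_0(x-z)(\theta_0(z)-\theta_0(x))$. Since $|h(\xi)-1|^2\lesssim\int_0^1|e^{i\xi y}-1|^2dy$, Parseval gives
$$
\|(H_\varepsilon-I)\psi_x\|_2\lesssim\sup_{|y|\le\varepsilon}\|\psi_x(\cdot+y)-\psi_x\|_2 .
$$
The kernel $T_0$ is the heat kernel or $\rho$ times its derivative. So $|T_0(z-y)-T_0(z)|\lesssim(\varepsilon/\rho)(\rho+|z|)^{-1}$ for $|y|\le\varepsilon$. Taking the increment of each factor of $\psi_x$ in turn, we bound the last display by
$$
\varepsilon^\alpha\rho^{-1/2}+(\varepsilon/\rho)\rho^{\alpha-1/2}\lesssim(\varepsilon/\rho)^\gamma\rho^{\alpha-1/2}.
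$$

(d) Write the difference as $T_\varepsilon(b_\varepsilon-b_0)+(T_\varepsilon-T_0)b_0$. Both bounds follow from (8), the definition of $B$, and $\|b_0(s)\|_{\mathcal H^{\gamma-1}}\le Ks^{-\alpha/2}$. $\square$

## 5. Itô's formula for the nonlinearity

### The integrands

Put $L_\varepsilon=\mathcal N_\varepsilon'(U_\varepsilon)$ and $\Sigma_\varepsilon=S_\varepsilon\theta_\varepsilon H_\varepsilon$. Since $D_\varepsilon=\partial M_\varepsilon$, the ordinary product rule gives
$$
L_\varepsilon\varphi=\partial\big(G(U_\varepsilon)M_\varepsilon\varphi\big)-G'(U_\varepsilon):(\partial U_\varepsilon\otimes M_\varepsilon\varphi)+G'(U_\varepsilon):(\varphi\otimes D_\varepsilon U_\varepsilon). \tag{11}
$$

Let $(\varphi_i)$ be an orthonormal basis of $L^2(\mathbb T;\mathbb R^n)$. For operators $P,Q:L^2\to C^0$, define the matrix-valued function $\langle P,Q\rangle=\sum_iP\varphi_i\otimes Q\varphi_i$. By Cauchy–Schwarz,
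$$
\|\langle P,Q\rangle\|_\infty\lesssim\|P\|_{2\to\infty}\|Q\|_{2\to\infty}.
$$
By Parseval and the evenness of $f$ and $h$, we have $\langle S_\varepsilon H_\varepsilon,D_\varepsilon S_\varepsilon H_\varepsilon\rangle=-\lambda_\varepsilon(r)\,\mathrm{Id}$, where $\lambda_0=0$ and
$$
\lambda_\varepsilon(r)=\frac1{\pi\varepsilon}\sum_{k\ge1}h(\varepsilon k)^2e^{-2rk^2f(\varepsilon k)}\int(1-\cos\varepsilon ky)\,\mu(dy).
$$
The second-order term in Itô's formula is
$$
\tfrac12\sum_i\mathcal N_\varepsilon''(U_\varepsilon)[\Sigma_\varepsilon\varphi_i,\Sigma_\varepsilon\varphi_i]=\tfrac12\sum_{j,l}\langle\Sigma_\varepsilon,\Sigma_\varepsilon\rangle_{jl}\,\partial_j\partial_lG(U_\varepsilon)D_\varepsilon U_\varepsilon+G'(U_\varepsilon):\langle\Sigma_\varepsilon,D_\varepsilon\Sigma_\varepsilon\rangle .
$$
Commute $\theta_\varepsilon$ to the left in the last bracket. The second-order term becomes $R_\varepsilon-\lambda_\varepsilon(r)\,G'(U_\varepsilon):\theta_\varepsilon\theta_\varepsilon^\top$, where
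$$
\begin{aligned}
R_\varepsilon={}&\tfrac12\sum_{j,l}\langle\Sigma_\varepsilon,\Sigma_\varepsilon\rangle_{jl}\,\partial_j\partial_lG(U_\varepsilon)D_\varepsilon U_\varepsilon\\
&+G'(U_\varepsilon):\Big(\big\langle[S_\varepsilon,\theta_\varepsilon]H_\varepsilon,\,D_\varepsilon\Sigma_\varepsilon\big\rangle+\big\langle\theta_\varepsilon S_\varepsilon H_\varepsilon,\,[D_\varepsilon S_\varepsilon,\theta_\varepsilon]H_\varepsilon\big\rangle\Big).
\end{aligned}
$$

**Lemma 4.**

(a) *$L_\varepsilon\Sigma_\varepsilon$ has order $(-1)^+$ in the Hilbert–Schmidt norm from $L^2$ to $\mathcal H^{-1}$.*

(b) *$R_\varepsilon$ has order $(-2)^+$ in $L^2$.*

(c) *For $s>0$, we have $\|L_0S_0b_0(s)\|_{\mathcal H^{-1}}\lesssim\rho^{\kappa-1}\chi$ and*
$$
\|L_\varepsilon S_\varepsilon b_\varepsilon(s)-L_0S_0b_0(s)\|_{\mathcal H^{-1}}\lesssim\rho^{\kappa-1}\chi\,(E+B).
$$

(d) *For all $r>0$, $|\lambda_\varepsilon(r)|\lesssim\min(\varepsilon^{-1}r^{-1/2},\varepsilon r^{-3/2})$. For $a\in\{0,\alpha\}$ and $0<t\le K$,*
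$$
\int_0^\infty|\lambda_\varepsilon(r)|\,r^{a/2}dr\lesssim\varepsilon^a,\qquad\Big|\Lambda-\int_0^t\lambda_\varepsilon(r)\,dr\Big|\lesssim\varepsilon t^{-1/2}.
$$

*Proof.* (a) We use (11). The norm $\|\cdot\|_{2\to\infty}$ dominates the Hilbert–Schmidt norm on $L^2$. So by Lemma 3(a,b), $\partial(G(U_\varepsilon)M_\varepsilon\Sigma_\varepsilon)$ has order $-\frac12$, and hence order $(-1)^+$.

Multiplication by $V\in L^2$ is Hilbert–Schmidt from $L^2$ to $\mathcal H^{-1}$. Indeed, testing its adjoint on the Fourier basis bounds the squared norm by a constant times $\sum_k(1+k^2)^{-1}\|V\|_2^2$. Each of the other two terms from (11) is such a multiplication, of order $(-1)^+$, composed with $M_\varepsilon\Sigma_\varepsilon$ or $\Sigma_\varepsilon$. These two operators have order $0$ on $L^2$.

(b) By Lemma 3, the three products in $R_\varepsilon$ have factors of orders
$$
\big(-1,\ (-1)^+\big),\qquad\big(0,\ (-\tfrac12)^+,\ -\tfrac32\big),\qquad\big(0,\ -\tfrac12,\ (-\tfrac32)^+\big).
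$$
In each case the rules give $(-2)^+$.

(c) By (11), $L_\varepsilon S_\varepsilon b_\varepsilon$ is a sum of three terms $P_\varepsilon T_\varepsilon b_\varepsilon$, with $T_\varepsilon\in\{S_\varepsilon,M_\varepsilon S_\varepsilon\}$. By Lemma 3(a) and $L^1\subset\mathcal H^{-1}$, the operators $P_\varepsilon:L^2\to\mathcal H^{-1}$ satisfy
$$
\|P_\varepsilon\|+\|P_0\|\lesssim\rho^{\kappa-1},\qquad\|P_\varepsilon-P_0\|\lesssim E\rho^{\kappa-1}.
$$
Write each difference as $P_\varepsilon(T_\varepsilon b_\varepsilon-T_0b_0)+(P_\varepsilon-P_0)T_0b_0$ and apply Lemma 3(d).

(d) The $\mu$-integral in $\lambda_\varepsilon$ is $\lesssim1\wedge(\varepsilon k)^2$ in absolute value. This gives the pointwise bound. Integrating it gives the first integral bound, and also $\int_t^\infty|\lambda_\varepsilon|\lesssim\varepsilon t^{-1/2}$. Next,
$$
\int_0^\infty\lambda_\varepsilon(r)\,dr=\sum_{k\ge1}\varepsilon\,\ell(\varepsilon k),\qquad\ell(x)=\frac{h(x)^2}{2\pi f(x)}\int\frac{1-\cos xy}{x^2}\,\mu(dy).
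$$
The function $x\mapsto(1-\cos xy)/x^2$ has supremum and total variation $\lesssim y^2$. So $\ell$ has bounded variation by (A2) and (A3). The Riemann sum therefore differs from $\int_0^\infty\ell=\Lambda$ by $O(\varepsilon)$. $\square$

### The terminal value

The next lemma identifies the rough integral as a limit of classical products. It concerns the limit equation at a single time, and no rate is needed.

**Lemma 5.** *Fix $t>0$. On $\{t<\tau\}$, we have $\mathcal N_0(S_0(r)u_0(t))\to N_0(t)$ in $\mathcal H^{-1}$, in probability, as $r\downarrow0$.*

*Proof.* Write $u=u_0(t)$ and $S=S_0(r)$, and let $p_r$ be the heat kernel on $\mathbb R$. In this proof, $O(\cdot)$ is uniform in $x$, with a random constant. All terms of (5) and (6) grow at most linearly in $|x-y|$, so we may integrate them against $p_r(x-y)$ and $p_r'(x-y)$. This gives
$$
\begin{aligned}
Su-u&=\theta(u)(SX-X)+O(\rho^{2\alpha}),\\
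\partial Su&=\theta(u)\,\partial SX+O(\rho^{2\alpha-1}),\\
SN_0(t)&=G(u)\,\partial Su+A\int p_r'(\cdot-y)\,\mathbb X(\cdot,y)\,dy+O(\rho^{3\alpha-1}).
\end{aligned}
$$
Also $SX-X=O(\rho^\alpha)$ and $\partial SX=O(\rho^{\alpha-1})$. Expanding $G(Su)$ to first order around $u$, we obtain
$$
\mathcal N_0(Su)-SN_0(t)=A\zeta+O(\rho^{3\alpha-1}),\qquad\zeta=(SX-X)\otimes\partial SX-\int p_r'(\cdot-y)\,\mathbb X(\cdot,y)\,dy .
$$
We have $A\in C^\alpha$ with $\alpha>\frac13$, and $SN_0(t)\to N_0(t)$ in $\mathcal H^{-1}$. It thus suffices to show that $\mathbb E\|\zeta\|^2_{\mathcal H^{-1/3}}\to0$.

Define $\zeta^J$ in the same way from $(X^J,\mathbb X^J)$. Integration by parts gives $\zeta^J=SX^J\otimes\partial SX^J-S(X^J\otimes\partial X^J)$. Its $j$-th Fourier coefficient is
$$
\sum_{\substack{k+l=j\\0<|k|,|l|\le J}}il\,q_{kl}\,X_k\otimes X_l,\qquad q_{kl}=e^{-r(k^2+l^2)}-e^{-rj^2}.
$$
The mean of this coefficient is zero: for $j=0$, the terms $l$ and $-l$ cancel.

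We have $\big|\sqrt{k^2+l^2}-|j|\big|\le2|k|$ and $k^2+l^2\ge j^2/2$. Hence $|q_{kl}|\lesssim\min(\rho|k|,e^{-rj^2/2})$. By Wick's formula, the variance of the coefficient is at most a constant times
$$
\sum_{k\ne0}\frac{q_{k,j-k}^2}{k^2}\lesssim\sum_{k\ne0}\min\Big(\rho^2,\frac{e^{-rj^2}}{k^2}\Big)\lesssim\rho\,e^{-rj^2/2}.
$$
Summing against $(1+|j|)^{-2/3}$ gives $\mathbb E\|\zeta^J\|_{\mathcal H^{-1/3}}^2\lesssim\rho^{2/3}$, uniformly in $J$.

It remains to let $J\to\infty$. The same computation with $q_{kl}=1$ shows that the Fourier coefficients of $X^J\otimes\partial X^J$ have uniformly bounded second moments. They are orthogonal in $L^2(\Omega)$ by translation invariance, so $\mathbb E|\mathbb X^J(x,y)|^2\lesssim1+|x-y|^2$. Dominated convergence gives $\zeta^J\to\zeta$ in $L^2(\Omega\times\mathbb T)$, and the bound passes to $\zeta$. $\square$

### The identity

**Proposition 6.** *Fix $t>0$, and put $r=t-s$ in all integrands. Almost surely on $\{t<\tau\}$, both for the given $\varepsilon>0$ and with $\varepsilon$ replaced by $0$,*
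$$
\begin{aligned}
N_\varepsilon(t)={}&\mathcal N_\varepsilon\big(S_\varepsilon(t)u^{\rm in}_\varepsilon\big)+\int_0^tL_\varepsilon S_\varepsilon b_\varepsilon(s)\,ds+\int_0^tL_\varepsilon\Sigma_\varepsilon\,dW(s)\\
&+\int_0^tR_\varepsilon\,ds-\int_0^t\lambda_\varepsilon(r)\,G'(U_\varepsilon):\theta_\varepsilon\theta_\varepsilon^\top\,ds
\end{aligned} \tag{12}
$$
*in $\mathcal H^{-1}$. Here and below, stochastic integrands are set to zero for $s\ge\tau$.*

*Proof.* Let $0<\delta\le1$, and first take $r=t+\delta-s$. By (4), $s\mapsto U_\varepsilon=S_\varepsilon(t+\delta-s)u_\varepsilon(s)$ is an $\mathcal H^1$-valued Itô process on $[0,t\wedge\tau]$, with
$$
dU_\varepsilon=S_\varepsilon b_\varepsilon\,ds+\Sigma_\varepsilon\,dW .
$$
The map $\mathcal N_\varepsilon:\mathcal H^1\to L^2$ is $C^2$, and its second derivative is Lipschitz on bounded sets. The classical Itô formula [DZ, Chapter 4] therefore gives (12) for this choice of $r$, with left side $\mathcal N_\varepsilon(S_\varepsilon(\delta)u_\varepsilon(t))$ and with $S_\varepsilon(t+\delta)$ in the first term on the right.

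Now let $\delta\downarrow0$. The four integrands are continuous in $r>0$. By Lemma 4 they are bounded, for fixed $\varepsilon$, by constant multiples of
$$
\rho^{\kappa-1}\chi,\qquad\rho^{\kappa-1},\qquad\rho^{\kappa-2},\qquad\rho^{-1}.
$$
These bounds decrease in $r$. At $r=t-s$ they are integrable in $s$, and the second is square integrable. So the right side converges in probability, by dominated convergence and the Itô isometry.

For $\varepsilon=0$, the left side converges to $N_0(t)$ by Lemma 5. For $\varepsilon>0$, (4) shows that $u_\varepsilon(t)$ has no Fourier mode with $f(\varepsilon k)=\infty$. Hence $S_\varepsilon(\delta)u_\varepsilon(t)\to u_\varepsilon(t)$ in $L^2$. Since $\mathcal N_\varepsilon:L^2\to L^1$ is continuous, the left side converges to $N_\varepsilon(t)$. $\square$

## 6. Proof of Theorem 1

Let $0<t\le K$, and put
$$
I(t)=\int_0^t\big(E(s)+B(s)\big)^p\,ds .
$$
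For $a,a'\in[0,1)$ and $p$ large, Hölder's inequality gives
$$
\int_0^t(t-s)^{-a}s^{-a'}\big(E(s)+B(s)\big)\,ds\lesssim t^{1-a-a'-1/p}\,I(t)^{1/p}. \tag{13}
$$
Fix $p>3/\kappa$ large enough for the finitely many uses of Hölder's inequality below.

**Step 1: the error in the drift.** We show that
$$
\mathbb E\,B(t)^p\lesssim\mathbb E\,E(t)^p+\mathbb E\,I(t). \tag{14}
$$
On $\{t<\tau\}$, subtract the two versions of (12). This gives $b_\varepsilon(t)-b_0(t)=y+z_1+z_2$, where
$$
z_1=\int_0^t(L_\varepsilon S_\varepsilon b_\varepsilon-L_0S_0b_0)\,ds,\qquad z_2=\int_0^t(L_\varepsilon\Sigma_\varepsilon-L_0\Sigma_0)\,dW,
$$
and
$$
\begin{aligned}
y={}&\big[F(u_\varepsilon(t))-F(u_0(t))\big]+\big[\mathcal N_\varepsilon(S_\varepsilon(t)u_\varepsilon^{\rm in})-\mathcal N_0(S_0(t)u_0^{\rm in})\big]+\int_0^t(R_\varepsilon-R_0)\,ds\\
&+\Big[\Lambda\Gamma(u_0(t))-\int_0^t\lambda_\varepsilon(r)\,G'(U_\varepsilon):\theta_\varepsilon\theta_\varepsilon^\top\,ds\Big].
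\end{aligned}
$$

We estimate $y$ in $L^2$. The first term is $\lesssim E(t)$, and so is the third, by Lemma 4(b). The second is $\lesssim t^{(\kappa-1)/2}E(t)$, by Lemma 3(a) with $s=0$.

For the fourth term, Lemma 3(a) and the Hölder bound on $u_0$ show that $U_\varepsilon$ and $u_\varepsilon(s)$ both differ from $u_0(t)$ by $\lesssim E(t)+\rho^\alpha$ in the supremum norm. Hence
$$
\|G'(U_\varepsilon):\theta_\varepsilon\theta_\varepsilon^\top-\Gamma(u_0(t))\|_\infty\lesssim E(t)+\rho^\alpha .
$$
By Lemma 4(d), the fourth term is $\lesssim E(t)+\varepsilon^\alpha+\varepsilon t^{-1/2}$. Altogether, $t^{1/2}\|y\|_2\lesssim E(t)$.

For $z_1$, use Lemma 4(c), and (13) with $(a,a')=(\frac{1-\kappa}2,\frac12)$ and $(1-\frac\kappa2,\frac\alpha2)$. This gives $t^{\alpha/2}\|z_1\|_{\mathcal H^{-1}}\lesssim I(t)^{1/p}$.

For $z_2$, Lemma 4(a) and the Burkholder–Davis–Gundy inequality give
$$
\mathbb E\|z_2\|^p_{\mathcal H^{-1}}\lesssim\mathbb E\Big(\int_0^t(t-s)^{\kappa-1}E(s)^2ds\Big)^{p/2}\lesssim\mathbb E\,E(t)^p .
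$$
This proves (14).

**Step 2: the error in the solution.** We show that
$$
\mathbb E\,E(t)^p\lesssim\varepsilon^{\gamma p}+\mathbb E\,I(t). \tag{15}
$$
Subtract the two versions of (4) at times $t'\le t\wedge\tau$. By Lemma 2(c), the initial data contribute $\lesssim\varepsilon^\gamma$ in $C^{2\kappa}$.

For the drift, use Lemma 3(d) with $\sigma=\frac12+2\kappa$. Then use (13) with $(a,a')=(\frac14+\kappa,\frac12)$ and $(\frac34+\kappa,\frac\alpha2)$. In both cases $a+a'<1$ by (3). So the drift contributes $\lesssim I(t)^{1/p}$ in $\mathcal H^{1/2+2\kappa}\subset C^{2\kappa}$, uniformly in $t'$.

It remains to estimate
$$
\Psi(t')=\int_0^{t'}\mathbf 1_{s<t\wedge\tau}\big(S_\varepsilon(t'-s)\theta_\varepsilon H_\varepsilon-S_0(t'-s)\theta_0\big)\,dW(s),\qquad0\le t'\le K .
$$
Consider the increment $\Psi(t'+\delta,x+\xi)-\Psi(t',x)$, and put $d=|\xi|+\sqrt\delta$.

For $s<t'$ and $r=t'-s$, its integrand is $T_\varepsilon\theta_\varepsilon H_\varepsilon-T_0\theta_0$ evaluated at $x$, where
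$$
\hat T_\varepsilon(k)=e^{ik\xi}e^{-(r+\delta)k^2f(\varepsilon k)}-e^{-rk^2f(\varepsilon k)} .
$$
The inequality $e^{-ra}-e^{-(r+\delta)a}\lesssim(\delta/r)e^{-ra/2}$, valid for $a\in[0,\infty]$, gives $|\hat T_\varepsilon|+|\hat T_0|\lesssim\min(1,d/\rho)\,\mathsf g$. Together with Lemma 2(a), this gives $|\hat T_\varepsilon-\hat T_0|\lesssim\min(1,d/\rho,|\varepsilon k|)\,\mathsf g$. Thus $(\rho/d)^{3\kappa}T_\varepsilon$ is heat-like. By Lemma 3(b), the integrand has norm
$$
\lesssim E(s)\,d^{3\kappa}\rho^{-1/2-\gamma-3\kappa}.
$$
For $t'<s<t'+\delta$, the same bound holds with $r=t'+\delta-s$. This follows directly from Lemma 3(b), since then $\rho\le d$.

As $\gamma+3\kappa<\frac12$, the Burkholder–Davis–Gundy and Hölder inequalities yield
$$
\mathbb E|\Psi(t'+\delta,x+\xi)-\Psi(t',x)|^p\lesssim d^{3\kappa p}\,\mathbb E\,I(t).
$$
We have $\Psi(0)=0$ and $3\kappa-3/p>2\kappa$. Kolmogorov's criterion in the parabolic metric therefore gives $\mathbb E\sup_{t'\le K}\|\Psi(t')\|^p_{C^{2\kappa}}\lesssim\mathbb E\,I(t)$. This proves (15).

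**Step 3: conclusion.** By (14) and (15), the bounded function $\phi(t)=\mathbb E(E(t)+B(t))^p$ satisfies
$$
\phi(t)\lesssim\varepsilon^{\gamma p}+\int_0^t\phi(s)\,ds .
$$
Gronwall's lemma gives constants $C_K$ and $\varepsilon_K>0$ such that
$$
\mathbb E\sup_{t\le\tau}\|u_\varepsilon(t)-u_0(t)\|^p_{C^{2\kappa}}\le C_K\,\varepsilon^{\gamma p}\qquad\text{for }\varepsilon\le\varepsilon_K .
$$
On $\{\tau<\sigma_K\}$ this supremum equals $1$. Hence $\mathbb P(\tau<\sigma_K)\le C_K\varepsilon^{\gamma p}$.

The exponent $p$ does not depend on $K$. Choose $K(\varepsilon)\to\infty$ so slowly that $\varepsilon\le\varepsilon_{K(\varepsilon)}$ and $C_{K(\varepsilon)}\le\log(1/\varepsilon)$ for all small $\varepsilon$. Let $\tau_\varepsilon$ be the stopping time $\tau$ at level $K(\varepsilon)$.

With probability tending to one, $\tau_\varepsilon=\sigma_{K(\varepsilon)}$. So $\tau_\varepsilon\to\tau_0^*$ in probability. Finally, for every $\tilde\gamma<\gamma$, Markov's inequality gives
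$$
\mathbb P\Big(\sup_{t\le\tau_\varepsilon}\|u_\varepsilon(t)-u_0(t)\|_\infty>\varepsilon^{\tilde\gamma}\Big)\le\log(1/\varepsilon)\,\varepsilon^{(\gamma-\tilde\gamma)p}\longrightarrow0 .\qquad\blacksquare
$$
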